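# A short proof that the core label order of the Hochschild lattice is a shuffle lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mühle proved that the core label order of the Hochschild lattice Hoch($n$) is Greene's shuffle lattice Shuf($n-1,1$). We prove this in about a page, from the definitions alone. The key is a Frattini-type observation: the core labels of $u$ are exactly the generators $g$ such that $g\vee v=u$ for some $v<u$. The same argument determines the core label orders of all $(m,n)$-word lattices.

## 1. Introduction

### The theorem

Fix $n\ge1$. A *triword* is a word $u=u_1\cdots u_n$ over $\{0,1,2\}$ that does not begin with 2 and has no 0 to the left of a 1. The *Hochschild lattice* Hoch($n$) is the set of triwords, ordered componentwise [2, 3].

In a finite lattice, the *label* of a cover $v\lessdot v'$ is the least element $z$ with $v\vee z=v'$, provided that it exists. The *nucleus* $u_\downarrow$ is the meet of $u$ and all its lower covers. Let $\Psi(u)$ be the set of labels of the covers in the interval $[u_\downarrow,u]$. The *core label order* [9, 13] is defined by
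$$u\sqsubseteq u'\iff\Psi(u)\subseteq\Psi(u').$$
Our proof will show along the way that in Hoch($n$) all labels exist and $\sqsubseteq$ is antisymmetric.

The *shuffle lattice* Shuf($n-1,1$) [6] consists of the subwords of $x_2x_3\cdots x_n$, with or without one extra letter $y$ inserted anywhere. Subwords need not be consecutive. We have $w\preceq w'$ if $w'$ can be reached from $w$ by moves that delete an $x_i$ or insert $y$.

**Theorem 1** (Mühle [10, Theorem 1.3]). *For every $n\ge1$, the core label order of* Hoch($n$) *is isomorphic to* Shuf($n-1,1$).

### Previous work

The only earlier proof I know is Mühle's. In the numbering of the arXiv version of [10], it has five stages.

1. Semidistributivity is deduced from Combe's theorem that Hoch($n$) is congruence uniform [3] and a theorem of Day [4].
2. The labels are computed through perspectivity (Lemma 4.2, Propositions 4.3 and 4.6).
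3. All lower covers are listed, and the canonical join representations are found using [1, 5] (Proposition 4.7).
4. The nucleus is computed with Combe's formula for meets, and $\Psi$ is then determined (Lemma 5.3, Proposition 5.5).
5. A bijection with shuffle words is constructed (Proposition 5.11), and a case analysis shows that it is an isomorphism.

Hochschild lattices were later generalized to bubble lattices [8] and to $(m,n)$-word lattices [11, 12]. McConville and Mühle report that Theorem 1 does not extend to bubble lattices [8, Introduction].

### What is new

Section 2 proves Theorem 1 without quoting any result. It uses no congruence uniformity, semidistributivity, perspectivity or canonical join representations. It also never lists the covers, describes meets, or computes the nucleus. Instead, we identify $\Psi(u)$ with the set of *essential* generators of $u$. These are defined by joins alone and can be read off from the word $u$. Both orders then become inclusion of the same pairs of sets.

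The resulting isomorphism and the formula for $\Psi$ agree with Mühle's; it is the derivation that is new. Equivalence (3) below is Frattini's classical argument on non-generators (see [7] for posets). The decomposition of words into blocks was used for enumeration in [11].

Sections 3 and 4 are not needed for Theorem 1. Section 3 recovers the other two theorems stated in the introduction of [10]. Section 4 extends Theorem 1 to $(m,n)$-words, which to my knowledge is new.

## 2. Proof of Theorem 1

The componentwise maximum of two triwords is a triword. Indeed, if it has a 1 in position $i$, then so does one of the two words, and that word has no earlier 0. Since $0^n$ is the least triword, Hoch($n$) is a lattice whose join is the componentwise maximum.

Define the *generators*
$$a_i=g(i,1)=1^i\,0^{n-i}\quad(1\le i\le n),\qquad b_i=g(i,2)=0^{i-1}\,2\,0^{n-i}\quad(2\le i\le n).$$
By the definition of a triword,
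$$g(i,c)\text{ is the least triword with the letter }c\text{ in position }i.\tag{1}$$

A set $S\subseteq\{2,\dots,n\}$ divides $\{1,\dots,n\}$ into intervals, called *blocks*: cut between $i-1$ and $i$ whenever $i\notin S$. A *marked composition* is a pair $(S,B)$ in which $B$ is either one of these blocks or empty.

Given a triword $u$, let $S$ be the set of positions of its 2s. On each block $u$ reads $12\cdots2$ or $02\cdots2$, possibly with no 2s, and the blocks beginning with 1 come first. Let $B$ be the last block beginning with 1, or $\emptyset$ if there is none. Then $u\mapsto(S,B)$ is a bijection from triwords to marked compositions, and
$$u=a_k\vee\bigvee_{i\in S}b_i\qquad\text{for every }k\in B.\tag{2}$$
If $B=\emptyset$, then (2) holds with $a_k$ omitted. No term of (2) can be dropped: without $b_i$ there is no 2 in position $i$, and without $a_k$ the first letter is 0.

**Step 1.** *If $v\lessdot v'$ and $v_i<v'_i=c$, then this cover has label $g(i,c)$.*

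By (1), $g(i,c)\le v'$. Also $g(i,c)\not\le v$, so $v\vee g(i,c)=v'$. If $v\vee z=v'$, then $z_i=c$, and so $z\ge g(i,c)$ by (1).

**Step 2.** *We have $\Psi(u)=\{b_i:i\in S\}\cup\{a_k:k\in B\}$.*

Call a generator $g$ *essential* if $g\vee v=u$ for some $v<u$. We may enlarge $v$ to a lower cover of $u$. So $g$ is essential exactly when it is below $u$ but fails to be below some lower cover of $u$. That is,
$$g\text{ is essential}\iff g\le u\ \text{ and }\ g\not\le u_\downarrow.\tag{3}$$
We show that both sides of the claimed equality are the set of essential generators.

*The right side.* Its members are essential because no term of (2) can be dropped. Conversely, let $g\vee v=u$ with $v<u$. If $g=b_i$, then $u_i=2$, so $i\in S$. If $g=a_k$, then $u$ has no 0 in positions $\le k$. It also has no 1 in a position $>k$, since that 1 would occur in $v$, giving $a_k\le v$ and hence $v=u$. So the block containing $k$ is the last one beginning with 1, which means $k\in B$.

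*The left side.* The label of a cover $v\lessdot v'$ in $[u_\downarrow,u]$ is a generator by Step 1. It is below $u$ and not below $v$, so it is essential by (3).

For the converse, note that $u_\downarrow$ contains no 2. Such a 2 would be in a position $i\in S$, whereas the essential generator $b_i$ is not below $u_\downarrow$. Now let $g=g(i,c)$ be essential. The $i$th letter of $u_\downarrow$ is not 2, and it is not $c$ by (1) and (3), so it is less than $c$. Hence some cover in a saturated chain from $u_\downarrow$ to $u_\downarrow\vee g\le u$ raises the $i$th letter to exactly $c$. By Step 1 its label is $g$, so $g\in\Psi(u)$.

**Step 3.** *The poset* Shuf($n-1,1$) *is isomorphic to the set of marked compositions, ordered by $S\subseteq S'$ and $B\subseteq B'$.*

Given a shuffle word $w$, let $S$ be the set of $i$ for which $x_i$ is absent. Read each $x_i$ that is present as the cut between $i-1$ and $i$. The gaps between these letters, including the two ends, then correspond to the blocks. Let $B$ be the block whose gap contains $y$, or $\emptyset$ if $y$ is absent. This is a bijection onto the marked compositions.

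Deleting an $x_i$ merges two blocks, and inserting $y$ marks a block. Neither move shrinks $S$ or $B$.

Conversely, suppose that $w$ and $w'$ satisfy $S\subseteq S'$ and $B\subseteq B'$. Delete from $w$ the $x_i$ with $i\in S'\setminus S$. The resulting word $w''$ has the same blocks as $w'$. If $B=\emptyset$, then $w'$ is $w''$, possibly with $y$ inserted. Otherwise the marked blocks of $w''$ and $w'$ both contain $B$, so $w''=w'$. Thus $w\preceq w'$.

By Step 2, $\Psi(u)\subseteq\Psi(u')$ also holds exactly when $S\subseteq S'$ and $B\subseteq B'$. This proves Theorem 1. ∎

**Example.** The triword $12\,|\,1\,|\,\mathbf{12}\,|\,022\,|\,0\,|\,0$ has $S=\{2,5,7,8\}$ and $B=\{4,5\}$. Its core labels are $b_2,b_5,b_7,b_8,a_4,a_5$. Its shuffle word is $x_3\,x_4\,y\,x_6\,x_9\,x_{10}$.

## 3. The canonical join complex and the Galois graph

An irredundant representation $u=\bigvee C$ is *canonical* if, whenever $u=\bigvee Z$, each element of $C$ is below some element of $Z$. These sets $C$ are the faces of the *canonical join complex*.

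A simplicial complex is *vertex decomposable* if it is a simplex, or if it has a vertex whose link and deletion are vertex decomposable and share no facet.

**Theorem 2** ([10, Theorem 1.2]). *The canonical join complex of* Hoch($n$) *is vertex decomposable.*

*Proof.* In (2), take $k=\min B$ if $B\neq\emptyset$. Every term then has the form $g(i,u_i)$. If $u=\bigvee Z$, then some $z\in Z$ has $z_i=u_i$, so $g(i,u_i)\le z$. Hence this representation is canonical.

An index $k$ begins a block exactly when $k\notin S$. So the faces are the sets of generators that contain at most one $a_k$ and no pair $\{a_k,b_k\}$.

Let $\Delta_k$ be the subcomplex induced on $a_1,\dots,a_k,b_2,\dots,b_n$. Then $\Delta_1$ is a simplex. For $k\ge2$, the deletion of $a_k$ from $\Delta_k$ is $\Delta_{k-1}$, and its link is the simplex on $\{b_i:i\ne k\}$. This set is not a facet of $\Delta_{k-1}$, because $b_k$ can be added to it. By induction, $\Delta_n$ is vertex decomposable. ∎

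A finite lattice is *extremal* if its length equals both its number of join-irreducibles and its number of meet-irreducibles. Fix a longest chain in such a lattice. At its $s$th step, the chain rises above one new join-irreducible $j_s$ and ceases to be below one meet-irreducible $m_s$. The *Galois graph* has an arrow $s\to t$ when $s\neq t$ and $j_s\not\le m_t$.

**Theorem 3** ([10, Theorem 1.1]; extremality is from [3]). *The lattice* Hoch($n$) *is extremal. Its Galois graph has vertices $(i,1)$ for $1\le i\le n$ and $(i,2)$ for $2\le i\le n$. The arrows are $(i,2)\to(i,1)$, and $(i,1)\to(i',1)$ for $i>i'$.*

*Proof.* For each of these $2n-1$ pairs $(i,c)$, let $h(i,c)$ be the word $12\cdots2$ with its $i$th letter replaced by $c-1$. Then $u\le h(i,c)$ exactly when $u_i<c$. So every triword is the meet of the $h$'s above it. By (2), it is also a join of $g$'s. Hence every meet-irreducible is an $h$, and every join-irreducible is a $g$.

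Starting from $0^n$, raise the letters to 1 from left to right, and then raise letters $2,\dots,n$ to 2. This chain has length $2n-1$. The length of a finite lattice never exceeds its number of irreducibles of either kind. So Hoch($n$) is extremal, and all the $g$'s and $h$'s are irreducible.

At the step that raises letter $i$ to $c$, the chain rises above $g(i,c)$ and ceases to be below $h(i,c)$. For distinct pairs, therefore, $(i,c)\to(i',c')$ exactly when letter $i'$ of $g(i,c)$ is at least $c'$. These are the stated arrows. ∎

## 4. Extension to $(m,n)$-words

Let $m,n\ge1$ and put $T=m+1$. An *$(m,n)$-word* [12] is a word of length $n$ over $\{0,\dots,T\}$ that does not begin with $T$ and whose letters other than $T$ weakly decrease. Let $W(m,n)$ be the componentwise order on these words, so that $W(1,n)$ is Hoch($n$).

Greene's lattice Shuf($n-1,m$) consists of all shuffles of a subword of $x_2\cdots x_n$ with a subword of $y_m\cdots y_1$. Its order is generated by deleting an $x_i$ or inserting a $y_s$.

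**Theorem 4.** *The core label order of $W(m,n)$ is isomorphic to the subposet of* Shuf($n-1,m$) *induced on the words in which no two $y$'s are adjacent.*

*Proof.* As before, joins are componentwise maxima. The generators, which are the join-irreducibles found in [11], are
$$g(i,s)=s^i\,0^{n-i}\quad(1\le s\le m),\qquad g(i,T)=0^{i-1}\,T\,0^{n-i}\quad(i\ge2).$$
They satisfy (1), so Step 1 and (3) hold verbatim.

Given $u$, let $S$ be the set of positions of $T$. For $1\le s\le m$, let $B_s$ be the last block beginning with $s$, or $\emptyset$ if there is none. The nonempty $B_s$ are distinct blocks whose indices decrease from left to right.

Any such data come from exactly one word. Each block must begin with the index of the first marked block at or after it, or with 0 if there is none. This word is the join of the $g(i,T)$ with $i\in S$, together with one $g(k_s,s)$ for each nonempty $B_s$, where $k_s\in B_s$ is arbitrary. Each term is the only one with $T$ in position $i$, or the only one containing $s$. Hence all these generators are essential.

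There are no others. If $g(i,T)$ is essential, then $i\in S$. Suppose that $g(k,s)\vee v=u$ with $v<u$ and $s\le m$. Then:

- $u$ contains $s$, at any position where it differs from $v$;
- $u$ has no letter less than $s$ in positions $\le k$;
- $u$ has no $s$ in a position $>k$, since that $s$ would occur in $v$ and force $g(k,s)\le v$.

So the last $s$ is in a position $\ell\le k$. The letters in positions $\ell+1,\dots,k$ exceed $s$ and therefore equal $T$. Thus $k\in B_s$.

Every element of $\Psi(u)$ is essential by (3). As in Step 2, $u_\downarrow$ contains no $T$, so it is weakly decreasing. If $g(i,c)$ is essential, then $g(i,c)\not\le u_\downarrow$ forces the $i$th letter of $u_\downarrow$ to be less than $c$. A saturated chain from $u_\downarrow$ to $u_\downarrow\vee g(i,c)$ then has a cover labelled $g(i,c)$. Hence
$$\Psi(u)=\{g(i,T):i\in S\}\cup\{g(k,s):1\le s\le m,\ k\in B_s\}.$$

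For any shuffle word, define $S$ as in Step 3, and let $B_s$ be the block whose gap contains $y_s$, or $\emptyset$ if $y_s$ is absent. The words with no two adjacent $y$'s have at most one $y$ in each gap, so they correspond bijectively to the data above. No move shrinks $S$ or any $B_s$.

Conversely, suppose that $S\subseteq S'$ and $B_s\subseteq B'_s$ for all $s$. Delete from $w$ the $x_i$ with $i\in S'\setminus S$. The result has the same blocks as $w'$, and each of its letters $y_s$ lies in the same gap as in $w'$. Inserting the missing $y$'s gives $w'$. So both orders are componentwise inclusion of $(S,B_1,\dots,B_m)$. ∎

## References

1. E. Barnard, *The canonical join complex*, Electron. J. Combin. 26 (2019), P1.24.
2. F. Chapoton, *Some properties of a new partial order on Dyck paths*, Algebr. Comb. 3 (2020), 433–463.
3. C. Combe, *A geometric and combinatorial exploration of Hochschild lattices*, Electron. J. Combin. 28 (2021), P2.38.
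4. A. Day, *Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices*, Canad. J. Math. 31 (1979), 69–78.
5. R. Freese, J. Ježek and J. B. Nation, *Free Lattices*, Amer. Math. Soc., 1995.
6. C. Greene, *Posets of shuffles*, J. Combin. Theory Ser. A 47 (1988), 191–206.
7. P. Lipparini, *A note on non-generators in partially ordered sets*, arXiv:2108.03295.
8. T. McConville and H. Mühle, *Bubble lattices I: Structure*, arXiv:2202.02874.
9. H. Mühle, *The core label order of a congruence-uniform lattice*, Algebra Universalis 80 (2019); arXiv:1708.02104.
10. H. Mühle, *Hochschild lattices and shuffle lattices*, European J. Combin. 103 (2022); arXiv:2008.13247.
11. H. Mühle, *Combinatorics of $(m,n)$-word lattices*, Electron. J. Combin. 31 (2024), P4.1.
12. V. Pilaud and D. Poliakova, *Hochschild polytopes*, arXiv:2307.05940.
13. N. Reading, *Noncrossing partitions and the shard intersection order*, J. Algebraic Combin. 33 (2011), 483–530.
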